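\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Theorem \ref{thm:main}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cat}{\textrm{\textsc{CAT}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Local properties of closed manifolds]
{Combinatorial conditions that characterize hyperbolicity, and the
classification of local properties of closed manifolds}
\author{Claude}
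\date{Autonomous unpublished manuscript}


\begin{abstract}
Elder, McCammond and Meier showed that a local condition on edge
degrees, proposed by Thurston, forces a closed triangulated
$3$-manifold to have word-hyperbolic fundamental group. We determine
everything that local conditions can force. In each dimension $n\ge3$,
a class of closed PL manifolds is defined by a finite list of vertex
stars, marked with degrees, if and only if it is recursively enumerable
and closed under finite covers. In particular, finite lists
characterize hyperbolicity and word-hyperbolicity in every such
dimension. For hyperbolic $3$-manifolds a single list works, with
triangulations of size linear in the volume once the injectivity radius
is bounded below. No algorithm decides whether a given list implies
word-hyperbolicity.
\end{abstract}

\maketitle

\section{Introduction}

This article identifies the topological properties of a closed manifold
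that can be certified by inspecting a triangulation one vertex at a
time. Our manifolds are closed, connected and piecewise linear, of
dimension $n\ge3$, and need not be orientable. Triangulations are
simplicial complexes whose vertex links are PL spheres.

\begin{defn}[Star conditions]
The \emph{degree} of an $(n-2)$-simplex is the number of $n$-simplices
containing it. The \emph{marked star} of a vertex $v$ is its closed
star, with $v$ distinguished and each $(n-2)$-simplex marked by its
degree in the whole triangulation. A \emph{star condition} is a finite
set $\cS$ of marked stars. A triangulation \emph{satisfies} $\cS$ if
each of its marked stars is isomorphic to a member of $\cS$. The class
\emph{defined} by $\cS$ is the class $\cM(\cS)$ of manifolds having
such a triangulation.
\end{defn}

Restrictions on marked stars can have strong consequences. Thurston
conjectured that a $3$-manifold has word-hyperbolic fundamental group
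if the edge degrees of each triangle are $(6,6,6)$ or $(5,6,6)$. Elder,
McCammond and Meier proved this \cite{EMM}, and Osajda found a more
general sufficient condition \cite{Os}. Other restrictions have almost
no consequences: five vertex links suffice to triangulate every
orientable $3$-manifold \cite{CT}. One would like to know whether some
local condition is \emph{equivalent} to hyperbolicity and, more
generally, which properties are local.

Call a class of manifolds \emph{recursively enumerable} if some
algorithm lists triangulations of members of the class, with every
member appearing at least once. A class defined by a star condition is
easily seen to be recursively enumerable and closed under connected
finite covers. There is no other restriction.

\begin{thm}[Main Theorem]\label{thm:main}
Let $n\ge3$. A class of closed connected PL $n$-manifolds is defined by
a star condition if and only if it is recursively enumerable and closed
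under finite covers.
\end{thm}

\begin{cor}[Examples]\label{cor:examples}
For every $n\ge3$, star conditions define the hyperbolic $n$-manifolds,
the $n$-manifolds with word-hyperbolic fundamental group, and the
simply connected $n$-manifolds. For each of Thurston's eight
geometries, a star condition defines the $3$-manifolds with that
geometry. For $n\ge4$, no star condition defines the $n$-manifolds with
infinite fundamental group.
\end{cor}

For hyperbolic $3$-manifolds we also control the size of the
triangulation.

\begin{thm}[Hyperbolic $3$-manifolds]\label{thm:hyp}
There is a star condition $\cH$ such that a closed $3$-manifold $M$ is
hyperbolic if and only if it has a triangulation satisfying $\cH$. If
$M$ is hyperbolic with injectivity radius at least $\epsilon$, the
triangulation can be chosen with at most $C(\epsilon)\vol(M)$
tetrahedra.
\end{thm}

The list $\cH$ does not depend on $\epsilon$. The linear bound is
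optimal, since the volume is at most a constant times the number of
tetrahedra in any triangulation. The constant must depend on
$\epsilon$, since there are infinitely many closed hyperbolic
$3$-manifolds of bounded volume.

The proof in \cite{EMM} verifies Thurston's condition with the help of
a computer. No program can do this for all local conditions.

\begin{thm}[Undecidability]\label{thm:undec}
No algorithm decides, given a star condition $\cS$ in dimension $3$,
whether every manifold in $\cM(\cS)$ has word-hyperbolic fundamental
group.
\end{thm}

The closest earlier work is due to Cooper, Mavrakis and Patel. They
call a family of manifolds \emph{locally combinatorially defined} (LCD)
if it is specified by finitely many triangulated balls, allowed as
neighborhoods of vertices. They prove that these are exactly the
families that immerse in a compact branched manifold \cite{CMP1}. They
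have announced a series of papers showing that each Thurston geometry
gives an LCD family, and the case of Sol appears in \cite{CMP2}. For
closed connected manifolds, our proof shows that LCD families and star
conditions give the same classes (Remark~\ref{rem:lcd}). So
Theorem~\ref{thm:main} classifies these families in all dimensions
$n\ge3$, with the eight geometries as special cases.

The method comes from the theory of tilings. We use Berger's aperiodic
tiles and the encoding of Turing machines by Wang tiles \cite{Be}.
Large blocks which run a program to check their compatibility with
their neighbors appear in the work of Durand, Romashchenko and Shen
\cite{DRS}. Here no underlying grid is given, and the blocks must also
certify the topology of the space that they form. The metrics behind
Theorem~\ref{thm:hyp} are those of Charney, Davis and Moussong
\cite{CDM}. Our lists are computable, but they are far too long to
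write down.

\medskip
\noindent{\bf Structure of the paper:}
Section~\ref{sec:labels} converts vertex labels into degrees.
Section~\ref{sec:rooms} gives local rules which force a manifold to
split into large cubes of equal size. In Section~\ref{sec:algorithm}
these cubes run a program, and infinitely many local conditions are
merged into one. Section~\ref{sec:metrics} supplies local certificates
for hyperbolic $3$-manifolds, and Section~\ref{sec:main} proves the
results stated above.

\section{Labels and degrees}\label{sec:labels}

It is easier to design local rules when vertices carry labels. We show
here that labels can always be traded for a subdivision.

\begin{defn}[Labelled conditions]
A \emph{labelling} of a complex gives each vertex a symbol, so that
adjacent vertices have different symbols. A \emph{labelled condition}
is a finite set $\cL$ of labelled vertex stars, each with its apex
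distinguished. We write $\cM(\cL)$ for the class of manifolds with a
labelled triangulation all of whose stars belong to $\cL$.
\end{defn}

\begin{defn}[Threading]\label{def:thread}
Let $K$ be a triangulation with an integer $k(F)\ge3$ assigned to each
$(n-1)$-simplex $F$. Cone each $n$-simplex $\sigma$ from a new vertex
$c_\sigma$, its \emph{center}. The result is a union of bipyramids
$\{c_\sigma,c_{\sigma'}\}*F$, one for each $F=\sigma\cap\sigma'$.
Replace each bipyramid by $P_F*\partial F$, where $P_F$ is a path of
$k(F)$ edges from $c_\sigma$ to $c_{\sigma'}$. This amounts to a
stellar subdivision of $F$ followed by subdivisions of edges, so the
resulting \emph{threading} $K^+$ is a subdivision of $K$. The vertices
of $K$ are called \emph{old} and the others \emph{new}.
\end{defn}

The $n$-simplices of $K^+$ are the joins $e*\rho$, where $e$ is an edge
of $P_F$ and $\rho$ is an $(n-2)$-face of $F$. The face $\rho$ has
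degree $\sum_{F\supset\rho}k(F)\ge9$. Any other $(n-2)$-face of
$e*\rho$ has degree $3$ if it contains $e$, degree $6$ if its only new
vertex is a center, and degree $4$ otherwise. Call an $(n-2)$-simplex
\emph{heavy} if its degree is at least $9$. Then each $n$-simplex has
exactly one heavy face, spanned by its old vertices.

New vertices have two kinds of link. An interior vertex of $P_F$ has
link the suspension of $\partial F$. The link of $c_\sigma$ is
$\partial\sigma$ with every facet stellarly subdivided.

\begin{lem}[Removing labels]\label{lem:labels}
From a labelled condition $\cL$ one can compute a star condition $\cS$
with $\cM(\cS)=\cM(\cL)$. Moreover, there is a constant $C$ such that
every labelled triangulation with $t$ top simplices which satisfies
$\cL$ has a subdivision with at most $Ct$ top simplices which satisfies
$\cS$.
\end{lem}

\begin{proof}
We may assume that every member of $\cL$ is pure, and that each
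$(n-1)$-simplex through its apex lies in exactly two $n$-simplices.
Choose an injection $\kappa$ from the $n$-element sets of symbols to
the integers $\ge3$. Thread labelled triangulations by letting $k(F)$
be the value of $\kappa$ on the set of labels of $F$. The marked star
of an old vertex is determined by its labelled star in $K$. Put into
$\cS$ the marked stars that arise in this way from $\cL$. Add the two
kinds of stars of new vertices, with all markings that give the old
$(n-2)$-simplices values in $[9,B]$ and the others values in
$\{3,4,6\}$. Here $B$ is $\max\kappa$ times the largest number of
$n$-simplices in a member of $\cL$. If $K$ satisfies $\cL$ then $K^+$
satisfies $\cS$, and the size bound is clear.

Conversely, let $T$ satisfy $\cS$, and choose a model in $\cS$ for each
vertex. Every $n$-simplex of $T$ has exactly one heavy face. According
to its model, a vertex lies in the heavy face of every $n$-simplex
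containing it, or of none. Call it old in the first case and new in the
second. The isomorphisms with the models respect this distinction on
all vertices of a star, because they preserve heavy faces.

A new vertex has $n$ or $n+1$ old neighbors. In the second case call it
a center $c$, and let $\sigma(c)$ be the set of these neighbors. Let
$K$ be the complex generated by the sets $\sigma(c)$. The link of an
edge $e$ with two new endpoints is $\partial F(e)$ for a set $F(e)$ of
$n$ old vertices.

Since $n\ge3$, any two old neighbors of a new vertex span a simplex
with it, and any two vertices of $F(e)$ span a simplex with $e$. So
$\sigma(c)$ and $F(e)$ can be read off from the star of any one of
their elements $v$. Comparing the star of $v$ with its model now shows
two things. First, the star of $v$ in $K$ is isomorphic to a member of
$\cL$, from which it inherits a labelling $\ell_v$. Second, if $F$ is
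an $(n-1)$-simplex of $K$ containing $v$, the edges $e$ with $F(e)=F$
form a path between the centers of the two $n$-simplices containing
$F$, of length
\[
k(F)=\kappa(\ell_v(F)).
\]
Hence $T$ is a threading of $K$, and $K$ triangulates the same
manifold.

It remains to see that the labellings $\ell_v$ agree. Fix an
$n$-simplex $\sigma$ of $K$. For $u\in\sigma$, put
$S_u=\kappa^{-1}(k(\sigma\setminus u))$. Then
$S_u=\ell_v(\sigma\setminus u)$ for all $v\ne u$ in $\sigma$. Thus
$\ell_v(\sigma)=S_u\cup S_{u'}$ whenever $u,u',v$ are distinct. As
$\sigma$ has at least four vertices, the set $\Lambda=\ell_v(\sigma)$
is independent of $v$. Let $g(u)$ be the element of $\Lambda\setminus
S_u$. For each $v$, the map $g$ agrees with $\ell_v$ on
$\sigma\setminus v$. So $g$ is injective, hence a bijection
$\sigma\to\Lambda$, and it agrees with $\ell_v$ at $v$ too. The
$\ell_v$ therefore combine to a labelling of $K$ which satisfies $\cL$.
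\end{proof}

\section{Chambers and rooms}\label{sec:rooms}

Our next step replaces each simplex of a manifold by a large cubical
grid. The aim is to force this structure by rules which do not depend
on the size of the grid.

\begin{defn}[Chamber systems]
A \emph{chamber system} is a finite set $\Omega$ with fixed-point-free
involutions $s_0,\dots,s_n$ which together act transitively. Its
\emph{realization} $X(\Omega)$ is obtained from $\Omega\times\Delta^n$
by gluing the simplices $\omega$ and $s_m\omega$ along their $m$-th
facets by the identity. An \emph{$i$-residue} is an orbit of the
involutions $s_m$ with $m\ne i$. The residues correspond to the
vertices of $X(\Omega)$ and determine their open stars.
\end{defn}

For example, the flags of a triangulation form a chamber system whose
realization is the barycentric subdivision. An $i$-residue consists of
the flags containing a given $i$-simplex.

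\begin{defn}[Rooms]
Let $Q=[0,N]^n$. Its \emph{mirrors} are $Q_m=\{x_m=0\}$ for $1\le m\le
n$, and $Q_0=\{\max_i x_i=N\}$. Form $G(\Omega,N)$ from $\Omega\times
Q$ by gluing $(\omega,x)$ to $(s_m\omega,x)$ for $x\in Q_m$. The copies
of $Q$ are called \emph{rooms}. Each room is divided into unit cubes,
indexed by $p\in\{1,\dots,N\}^n$. A facet of a unit cube is a
\emph{wall} if it lies in a mirror.
\end{defn}

The space $G(\Omega,N)$ is PL homeomorphic to $X(\Omega)$. Indeed, cut
$Q$ into $n!$ simplices along the hyperplanes $x_i=x_j$. Send the
origin to the vertex $v_0$ of $\Delta^n$, and the corner $N\sum_{i\in
S}e_i$ to the barycenter of $\{v_i:i\in S\}$. This defines a PL
homeomorphism $Q\to\Delta^n$ which takes $Q_m$ to the $m$-th facet.

Put $q_0=0$ and $q_i=Ne_i$. The corner $q_i$ lies in every mirror
except $Q_i$, so the rooms around a copy of $q_i$ form an $i$-residue.
Exactly two rooms meet at a copy of $(N,\dots,N)$.

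\begin{defn}[Tiles and rules]\label{def:tiles}
A \emph{tile} records which facets of a unit cube are walls, together
with further data from a fixed finite set. A \emph{tiling} of
$G(\Omega,N)$ gives each unit cube a tile with the correct walls. A
\emph{rule} is a requirement on the tiled cubes around a cell.

The unit cubes make $G(\Omega,N)$ a regular cell complex, so its
barycentric subdivision is simplicial. Label each vertex of the
subdivision by its coordinates modulo $2$, and add the tile to the
label at the midpoint of each unit cube. Given some rules and a number
$D$, the \emph{associated labelled condition} consists of those stars
whose apex lies in at most $D$ rooms and at whose apex the rules hold.
Here we range over all chamber systems, all $N\ge6$ and all tilings.
\end{defn}

Such a star is determined by the coordinates of its apex modulo $2$,
the tiles around the apex, and a set of at most $D$ rooms with one
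involution for each mirror through the apex. So the associated
condition is finite and can be listed mechanically.

A \emph{Wang tile} is a square with colored sides. We fix a finite set
of Wang tiles which tiles the plane, with matching colors, but admits
no doubly periodic tiling \cite{Be}. If the upper $i$-th facet of a
unit cube $c$ is not a wall, write $t_i(c)$ for the cube across it. We
always impose the following two rules.

\begin{itemize}
\item[(R1)] Each tile includes a Wang tile. Those of $c$ and $t_1(c)$
match horizontally, and those of $c$ and $t_2(c)$ match vertically.
\item[(R2)] Each tile includes signs
$\sigma_{ij}=-\sigma_{ji}\in\{+,0,-\}$ for all $i\ne j$. The values of
$\sigma_{ij}$ on $c$ and $t_j(c)$ form one of the pairs $(+,+)$,
$(+,0)$, $(0,-)$, $(-,-)$. If the lower $j$-th facet is a wall then
$\sigma_{ij}\ne-$, and if the upper one is a wall then
$\sigma_{ij}\ne+$.
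\end{itemize}

Every $G(\Omega,N)$ can be tiled in accordance with these rules. Use a
square from a Wang tiling of the plane, and put
$\sigma_{ij}=\sgn(p_i-p_j)$.

\begin{lem}[Rooms are forced]\label{lem:rooms}
Suppose that the rules include {\rm(R1)} and {\rm(R2)}, and let $T$ be
a labelled triangulation satisfying the associated condition. Then $T$
is the barycentric subdivision of some $G(\Omega,N)$, with a tiling
that obeys all the rules and has $\sigma_{ij}=\sgn(p_i-p_j)$.
\end{lem}

\begin{proof}
Each $n$-simplex of $T$ has exactly one vertex labelled as a midpoint.
The star of a midpoint is a subdivided cube, which the labels identify
with the standard one. So $T$ is a union of tiled unit cubes. The stars
of the other vertices show that, around each cell, these cubes obey the
rules and are glued as in Definition~\ref{def:tiles}. Since $T$ is a
manifold, all identifications among the cubes are generated by the
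pairings of facets.

In particular the $t_i$ are defined, and they are injective partial
maps. For $i\ne j$, the local pictures show that $t_j^{\pm1}$ does not
change which $i$-th facets are walls. They also show that it commutes
with crossing an $i$-th facet, whether or not that facet is a wall.

Fix a cube $c$, and let $I_i$ be the set of integers $a$ for which
$t_i^a(c)$ is defined. As $T$ is finite, either $I_i$ is a finite
interval, or $I_i=\Z$ and $t_i^a(c)=c$ for some $a>0$. The map
\[
(a_1,\dots,a_n)\longmapsto t_1^{a_1}\cdots t_n^{a_n}(c)
\]
takes $I_1\times\dots\times I_n$ onto the set of cubes reachable from
$c$ without crossing a wall. Pull the tiles back by this map.

If $I_1=I_2=\Z$, then (R1) gives a doubly periodic Wang tiling. Hence
some $I_j$ is finite. Let $i\ne j$. By (R2), along each line in
direction $j$ the sign $\sigma_{ij}$ vanishes exactly once, with $+$
before and $-$ after. Applied to $\sigma_{ji}$, the same rule says that
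a step in direction $i$ changes both $+$ and $0$ into $+$. So each such
step moves the zero strictly forward, and $|I_i|\le|I_j|$. By symmetry
all the intervals have the same finite size $N$. After numbering them
from $1$ to $N$, we get $\sigma_{ij}=\sgn(p_i-p_j)$. The displayed map
is injective, since $p_i-1$ is the number of steps from a cube to the
lower $i$-th wall. Thus $T$ is a union of copies of cubes $[0,N]^n$,
which we again call rooms.

Crossing a wall commutes with moving along it. So each facet of a room
is glued to the corresponding facet of a single room of the same size,
by the identity in coordinates. This is a different room, because the
two cubes at a wall are distinct and have the same index $p$. By
connectedness, $N$ is constant. Only two cubes meet at the corner
$(N,\dots,N)$, so all $n$ upper facets of a room lead to the same room.
The rooms therefore form a chamber system $\Omega$, and $T$ subdivides
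$G(\Omega,N)$.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

A room can hold an arbitrary amount of data, compare it with the data
next door, and compute with it. We use this to merge a computable
sequence of conditions into one.

\begin{defn}[Residue conditions]
A \emph{naming} of a chamber system assigns a finite word to each
chamber. A \emph{named residue of type $i$} is a finite set with names
and with involutions $s_m$, $m\ne i$, acting transitively. A
\emph{residue condition} is a finite list $\cR$ of named residues. A
named chamber system \emph{satisfies} $\cR$ if each of its residues is
isomorphic to a member of $\cR$ of the same type. We write $\cM(\cR)$
for the class of manifolds which are realizations of such systems.
\end{defn}

\begin{thm}[Unions]\label{thm:union}
Let $\cR_1,\cR_2,\dots$ be residue conditions produced by an algorithm,
and suppose that all their residues have at most $D$ elements. From $D$
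and the algorithm one can compute a star condition $\cS$ with
\[
\cM(\cS)=\bigcup_j\cM(\cR_j).
\]
There are constants $C_j$ such that, whenever $\Omega$ satisfies
$\cR_j$ and $X(\Omega)$ is a manifold, $X(\Omega)$ has a triangulation
satisfying $\cS$ with at most $C_j|\Omega|$ top simplices.
\end{thm}

\begin{proof}
A \emph{description} is a word which encodes, in a fixed format, an
index $j$ and entries $(R_i,\omega_i)$ for $0\le i\le n$. Here $R_i$ is
a member of $\cR_j$ of type $i$, $\omega_i\in R_i$, and all the
$\omega_i$ have the same name. Let $\cA$ be a one-tape Turing machine
whose input is a vector $d\in\{1,\dots,D\}^{n+1}$, stored in its
initial state, and $n+2$ words $W,W_0,\dots,W_n$, written on parallel
tracks. It accepts exactly when the following hold.

\begin{itemize}
\item[(a)] All the words are descriptions with the same index $j$.
\item[(b)] The entries $(R_i,\omega_i)$ of $W$ satisfy $|R_i|=d_i$.
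\item[(c)] For all $m\ne i$, the $i$-th entry of $W_m$ is
$(R_i,s_m\omega_i)$.
\end{itemize}

The machine runs the given algorithm to find $\cR_j$. It never moves
left of its starting cell, and it idles after accepting. To (R1) and
(R2) we add three rules.

\begin{itemize}
\item[(R3)] Each tile includes a vector $d$, unchanged by every $t_i$.
The number of unit cubes at a corner $q_i$ is $d_i$.
\item[(R4)] Each tile includes letters $u_1,\dots,u_n$ of the input
alphabet of $\cA$, each having $n+2$ tracks. The letter $u_i$ is
unchanged by $t_j$ for $j\ne i$, and $u_i=u_j$ if $\sigma_{ij}=0$. On
each track of $u_i$, a blank remains a blank under $t_i$. If two cubes
share a wall in the mirror $Q_m$, then for each $i$ the $W$-track of
$u_i$ in either cube equals the $W_m$-track of $u_i$ in the other.
\item[(R5)] Each slice of a room parallel to the first two axes records
a run of $\cA$, with the first coordinate as tape and the second as
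time. The lowest row holds the letters $u_1$, with the head at its left
end in the initial state given by $d$. The head never crosses a wall,
and in the top row it is in the accepting state.
\end{itemize}

Rule (R5) is imposed on pairs of adjacent cubes by the usual encoding
of a Turing machine in Wang tiles \cite{Be}. The set of tiles is finite
and does not depend on $j$. Let $\cL$ be the associated labelled
condition. By Lemma~\ref{lem:labels}, it suffices to prove the theorem
with $\cL$ in place of $\cS$.

Suppose that $\Omega$ satisfies $\cR_j$ and $X(\Omega)$ is a manifold.
Choose an isomorphism from each residue of $\Omega$ to a member of
$\cR_j$. The images of a chamber $\omega$ form a description
$W(\omega)$. The machine accepts the words
$W(\omega),W(s_0\omega),\dots,W(s_n\omega)$ when $d$ lists the sizes
of the residues of $\omega$. Only finitely many accepted inputs have
index $j$. Choose $N_j\ge6$ larger than their lengths and running
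times. In room $\omega$ of $G(\Omega,N_j)$, let $u_i$ be the $p_i$-th
letter of the input above, and record the run of $\cA$. All the rules
hold. The barycentric subdivision satisfies $\cL$ and has
$2^nn!\,N_j^n|\Omega|$ top simplices.

Conversely, let $T$ satisfy $\cL$. By Lemma~\ref{lem:rooms}, it
subdivides a tiled $G(\Omega,N)$. By (R4), within a room $u_i$ is a
function of $p_i$. These $n$ functions coincide, as one sees on the
diagonal $p_1=\dots=p_n$. So each room $\omega$ carries words
$W(\omega),W_0(\omega),\dots,W_n(\omega)$, padded with blanks. Every
facet of a room has a coordinate running through $1,\dots,N$, so the
last part of (R4) gives
\[
W_m(\omega)=W(s_m\omega).
\]
By (R5) the machine accepts in every room. By (a) and connectedness,
all rooms have the same index $j$. Give $\omega$ the name which occurs
in $W(\omega)$.

Let $P$ be an $i$-residue of $\Omega$. By (c), the $i$-th entries of
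the words $W(\omega)$, $\omega\in P$, involve a single member $R_i$ of
$\cR_j$. They define a map $P\to R_i$ which preserves names and
commutes with $s_m$ for $m\ne i$. This map is onto, by transitivity.
The number of cubes at the corresponding corner $q_i$ is $|P|$, so (R3)
and (b) give $|P|=d_i=|R_i|$. The map is therefore an isomorphism.
Hence $\Omega$ satisfies $\cR_j$, and $T$ triangulates a member of
$\cM(\cR_j)$.
\end{proof}

\section{Metrics}\label{sec:metrics}

For the linear bound in Theorem~\ref{thm:hyp}, each room should check a
certificate whose size depends only on the injectivity radius. As in
\cite{EMM}, the certificate is a piecewise Euclidean metric whose
vertex links have no short closed geodesics.

\begin{defn}[Polar links]
A piecewise spherical triangulated $2$-sphere is \emph{polar} if it is
combinatorially dual to a compact convex simple polyhedron in $\HH^3$,
and its edge lengths are the exterior dihedral angles of that
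polyhedron.
\end{defn}

We use two results of Hodgson and Rivin \cite{HR}. In a polar sphere,
all cone angles and all lengths of closed geodesics exceed $2\pi$, so
the sphere is $\cat(1)$. Also, a compact convex simple polyhedron in
$\HH^3$ is determined up to congruence by its combinatorial type and
dihedral angles.

\begin{lem}[Open and decidable]\label{lem:open}
For a fixed triangulated sphere $L$, the edge lengths which make $L$
polar form an open set. When their cosines are rational, one can decide
whether they belong to this set.
\end{lem}

\begin{proof}
Suppose that $L$ has $f$ vertices, and so $3f-6$ edges. The face planes
of a simple polyhedron can be perturbed freely. So the polyhedra dual
to $L$, with labelled faces and up to congruence, form a manifold of
dimension $3f-6$. The dihedral angles map it continuously and
injectively to $\R^{3f-6}$, and the image is open by invariance of
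domain. In the hyperboloid model, the existence of a polyhedron with
given cosines is a first-order statement about its unit normals. It is
decidable by Tarski's theorem \cite{Ta}.
\end{proof}

\begin{lem}[Polar implies hyperbolic]\label{lem:sound}
If a closed $3$-manifold $M$ is glued isometrically from Euclidean
tetrahedra and all vertex links are polar, then $M$ is hyperbolic.
\end{lem}

\begin{proof}
Multiply all edge lengths by a small $t>0$, and use hyperbolic
tetrahedra with these lengths. Their face angles tend to the Euclidean
ones as $t\to0$. By Lemma~\ref{lem:open}, the links are still polar for
small $t$. The link condition \cite[II.5.2]{BH} then shows that $M$ is
locally $\cat(-1)$. So $M$ is aspherical and $\pi_1(M)$ is
word-hyperbolic. By geometrization, $M$ is hyperbolic.
\end{proof}

The converse is a uniform version of the construction in \cite{CDM}.

\begin{lem}[Integer lengths]\label{lem:complete}
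There is a number $D_0$, and for each $\epsilon>0$ there are numbers
$m$ and $C$, with the following property. Every closed hyperbolic
$3$-manifold $M$ of injectivity radius at least $\epsilon$ has a
triangulation with at most $C\vol(M)$ tetrahedra, at most $D_0$ at each
vertex, which carries a piecewise Euclidean metric with polar vertex
links and edge lengths in $\{1,\dots,m\}$.
\end{lem}

\begin{proof}
View $\HH^3$ as the hyperboloid in $\R^{3,1}$. For five points of
$\HH^3$, put
\[
\delta(x_0,\dots,x_4)=|\det(x_1-x_0,\dots,x_4-x_0)|.
\]
This function is invariant under isometries and vanishes only on a set
of measure zero.

Let $r=\min(\epsilon,1)/100$. Choose a maximal $r$-separated subset of
$M$, and move each point independently and uniformly within distance
$r/10$. Let $V\subset\HH^3$ be the preimage of the resulting set. It is
$0.8r$-separated and $1.1r$-dense. For five points whose original
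distances are at most $7r$, the probability that $\delta<\eta$ tends to
$0$ with $\eta$. The convergence is uniform for fixed $r$, because up
to isometry the points range over a fixed compact set with bounded
density. Each such event depends on boundedly many others. By the
Lov\'asz Local Lemma \cite{EL}, there is $\eta=\eta(r)>0$ and a choice
of $V$ with $\delta\ge\eta$ for all five-point subsets of diameter at
most $6r$.

The Voronoi cell of $v\in V$ lies in the $1.1r$-ball about $v$, and is
determined by the points of $V$ within distance $3r$. The points of $V$
nearest to a Voronoi vertex $z$ lie in an affine hyperplane $\langle
x,z\rangle=\text{const}$. So there are exactly four of them. Hence the
cells are simple and the dual complex is a triangulation. Since $r$ is
small compared with $\epsilon$, it descends to a triangulation of $M$.
Packing gives a universal bound $D_0$ on the number of tetrahedra at a
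vertex, and the bound $C\vol(M)$ on their total number.

The hyperplane above is spacelike, because $z$ is timelike. So the four
points span a Euclidean tetrahedron in $\R^{3,1}$. Give each tetrahedron
this metric. The Voronoi cell of $v$ is cut out by the inequalities
$\langle x,w-v\rangle\le0$, so its outward normals are the edge vectors
$w-v$. The face angles at $v$ are thus the exterior dihedral angles of
the cell, and the link of $v$ is polar.

Finally we round the lengths. Fix $o\in\HH^3$. Consider the
$0.8r$-separated subsets of the closed $3r$-ball about $o$ which
contain $o$, have $\delta\ge\eta$ on all five-point subsets, and whose
Voronoi cell at $o$ lies in the closed $1.1r$-ball. They form a compact
family, which contains a copy of the configuration around each $v\in
V$. The two preceding paragraphs apply to the cell at $o$ for each
member of this family. Exactly three bisectors pass through each vertex
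of the cell, so its combinatorial type is locally constant. By
Lemma~\ref{lem:open} and compactness, there is $\theta=\theta(r)>0$
such that changing the Euclidean edge lengths by less than $\theta$
keeps the tetrahedra nondegenerate and the links polar. All the lengths
are less than $1$. Choose an integer $m>1/\theta$, round each length up
to a multiple of $1/m$, and rescale by $m$.
\end{proof}

\section{Main results}\label{sec:main}

We begin with dimension $3$.

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
A flag in a Euclidean tetrahedron orders its vertices. Name the flag by
the six edge lengths in the corresponding order. Consider Euclidean
tetrahedra with edge lengths in $\{1,\dots,m\}$, glued isometrically.
Let $\cR_m$ consist of the named residues of one such tetrahedron, of a
triangle between two, of an edge surrounded by at most $D_0$, and of a
vertex with polar link surrounded by at most $D_0$. These residues have
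at most $6D_0$ elements, and Lemma~\ref{lem:open} shows that $\cR_m$
can be computed from $m$.

Suppose that $\Omega$ satisfies $\cR_m$. Its $3$-residues assemble the
chambers into Euclidean tetrahedra. Its $2$-residues show that their
faces are paired isometrically, and its $0$-residues show that the
vertex links are polar. By Lemma~\ref{lem:sound}, every member of
$\cM(\cR_m)$ is hyperbolic. By Lemma~\ref{lem:complete}, a hyperbolic
manifold $M$ of injectivity radius at least $\epsilon$ is realized by a
system with at most $24C\vol(M)$ chambers which satisfies $\cR_m$,
where $C$ and $m$ depend only on $\epsilon$. Theorem~\ref{thm:union}
now provides $\cH$.
\end{proof}

In general dimension we need two known facts. First, any two
triangulations of a PL manifold are related by bistellar moves
\cite{Pac}. Second, there is a number $L(n)$ such that every PL
$n$-manifold has a triangulation with at most $L(n)$ top simplices at
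each vertex. This is recorded in the introduction of \cite{CT} and in
\cite[\S1.1]{MW}. For smoothable manifolds, and so for all manifolds
when $n\le7$, a proof is given in \cite[Appendix~A]{MW}. The second
fact is used only once, to supply the triangulations $K_j$ below.

\begin{main}[Main Theorem]
Let $n\ge3$. A class of closed connected PL $n$-manifolds is defined by
a star condition if and only if it is recursively enumerable and closed
under finite covers.
\end{main}

\begin{proof}
Let $\cS$ be a star condition. Marked stars are unchanged in a cover,
so $\cM(\cS)$ is closed under finite covers. Discard the members of
$\cS$ whose links are not PL spheres. Listing the finite connected
complexes that satisfy the remaining finite condition enumerates
$\cM(\cS)$.

Conversely, let $\cC$ be recursively enumerable and closed under finite
covers. Apply all sequences of bistellar moves to the listed
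triangulations, and retain those with at most $L(n)$ top simplices at
each vertex. This gives a procedure whose $j$-th step produces either
nothing or such a triangulation $K_j$ of a member of $\cC$. Every
member occurs. If the step produces nothing, let $\cR_j$ be empty.
Otherwise let $\Omega_j$ be the system of flags of $K_j$, give its
chambers distinct names, and let $\cR_j$ be the list of its residues.
Each has at most $(n+1)!\,L(n)$ elements.

The manifold $K_j$ belongs to $\cM(\cR_j)$. If $\Omega$ satisfies
$\cR_j$, its naming is a map $\Omega\to\Omega_j$ which takes each
residue isomorphically to a residue. The induced map $X(\Omega)\to
X(\Omega_j)$ takes the open star of each vertex homeomorphically to the
open star of its image. It is therefore a finite covering, and
$X(\Omega)\in\cC$. So $\cC=\bigcup_j\cM(\cR_j)$, and
Theorem~\ref{thm:union} applies.
\end{proof}

\begin{rem}[LCD families]\label{rem:lcd}
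The first paragraph of the proof also applies to the closed connected
members of an LCD family, since balls lift to covers. Conversely, the
triangulations built in Theorem~\ref{thm:union} can be specified by
balls. They subdivide the barycentric subdivision of $G(\Omega,N)$,
with $N\ge6$. So the coordinates on the star of a vertex $x$ lie in the
interior, relative to $Q$, of a box $B\subset Q$ with integer corners
and sides at most $3$. The component of the preimage of $B$ containing
$x$ is a cone neighborhood of a point lying on all the facets of $Q$
that $B$ meets. It is thus a triangulated ball of bounded size. It has
the star of $x$ in its interior, so it determines the marked star of
$x$. Any triangulation modelled on these finitely many pointed balls
satisfies $\cS$, and every member of $\cM(\cS)$ has one. Hence the two
notions define the same classes.
\end{rem}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
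All the classes in question are closed under finite covers, so only
enumerability is at issue. Triangulations of $n$-manifolds can be
enumerated, by using bistellar moves to certify that links are spheres.

A manifold is hyperbolic exactly when the simplices of some
triangulation can be given compatible hyperbolic shapes with total
dihedral angle $2\pi$ around every $(n-2)$-simplex. Indeed, a geodesic
triangulation has this property. Conversely, the property makes the
links of higher codimension round by induction, because they are simply
connected. For a given triangulation, this is a first-order condition
on the hyperbolic cosines of the edge lengths, so it is decidable
\cite{Ta}. Presentations of word-hyperbolic groups can be enumerated
\cite{Pap}, and so can presentations of the trivial group.

By geometrization (see \cite{AFW}), a $3$-manifold has one of the other
seven geometries exactly when it is finitely covered by, respectively,
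$S^3$, the $3$-torus, $S^2\times S^1$, a product $\Sigma\times S^1$, a
circle bundle of nonzero Euler number over the torus, such a bundle
over $\Sigma$, or an Anosov torus bundle. Here $\Sigma$ ranges over the
orientable surfaces of genus at least $2$. Each of these classes is
enumerated by searching through finite covers and bistellar moves.

For $n\ge4$, one can construct from any finite presentation a
triangulated $n$-manifold with that fundamental group. If the manifolds
with infinite fundamental group were recursively enumerable, then so
would be the presentations of infinite groups. Presentations of finite
groups are recursively enumerable, so finiteness would be decidable.
This contradicts the Adian--Rabin theorem \cite{Ra}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undec}]
Fix a triangulated $3$-torus, and let $\cR$ be its residue condition as
in the proof of Theorem~\ref{thm:main}. Given a Turing machine $P$,
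form a sequence of residue conditions as follows. The odd terms are the
conditions $\cR_m$ from the proof of Theorem~\ref{thm:hyp}. The term of
index $2j$ is $\cR$ if $P$ halts within $j$ steps, and is empty
otherwise. Theorem~\ref{thm:union} computes a star condition $\cS_P$
from $P$. If $P$ never halts, $\cM(\cS_P)$ is the class of hyperbolic
$3$-manifolds. If $P$ halts, it also contains the $3$-torus. An
algorithm as in the statement would therefore solve the halting
problem.
\end{proof}

\end{document}
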